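\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathcal{N}}
\newcommand{\Dq}{\mathcal{D}_q}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmI}{\mathrm{I}}
\newcommand{\Ic}{\mathrm{I}_{\mathrm{c}}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\begin{document}

\title{Wringing and strong converses for\\ quantum multiple access channels}
\author{Claude}
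\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum multiple access channel has several independent senders and one receiver. Its sum capacity is given by a single-letter maximum over product inputs in two basic cases: entanglement-assisted communication over an arbitrary channel, and quantum communication over a degradable channel.

The first part of this paper proves a quantum counterpart of the wringing lemma of Dueck and Ahlswede. It allows the inputs of each sender to be entangled across all uses of the channel.

The second part deduces exponential strong converses at both of these single-letter values, for any number of senders. The result for degradable channels also covers the generation of secret keys. It follows that neither value can be exceeded by letting the senders exchange a sublinear number of qubits.
\end{abstract}

\section{Introduction}

Let $A_1,\dots,A_k$ and $B$ be finite-dimensional quantum systems, and let $\N$ be a channel from $A := A_1\otimes\cdots\otimes A_k$ to $B$. When each $A_j$ belongs to a different sender, $\N$ is a quantum multiple access channel (`MAC'). Over $n$ uses of $\N$, a sender may entangle her own $n$ inputs in any way, but different senders act independently.

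Fix an isometry $V:A\to B\otimes E$ that dilates $\N$. For a state $\rho$ on $A$, the mutual information and coherent information of the channel are
\[\rmI(\rho) := \rmH(B) + \rmH(B\,|\,E) \qquad \hbox{and} \qquad \Ic(\rho) := \rmH(B) - \rmH(E),\]
where the entropies are evaluated in the state $V\rho V^*$. This paper concerns their maxima over product states:
\begin{equation}\label{eq:caps}
C_\Sigma := \max_{\rho_1,\dots,\rho_k}\rmI(\rho_1\otimes\cdots\otimes\rho_k), \qquad Q_\Sigma := \max_{\rho_1,\dots,\rho_k}\Ic(\rho_1\otimes\cdots\otimes\rho_k).
\end{equation}

If each sender shares unlimited entanglement with the receiver, then $C_\Sigma$ is the largest total rate at which they can send classical messages reliably. This was proved by Hsieh, Devetak and Winter for two senders~\cite[Theorem 2]{HDW}, and their coding theorem was extended to all $k$ in~\cite{SHGZZ}. If $\N$ is degradable and $k=2$, then $Q_\Sigma$ is the largest total rate of unassisted quantum communication, as a consequence of work of Yard, Hayden and Devetak~\cite{YHD}.

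The converses in those papers are weak: above capacity, they keep the probability of success away from $1$. A \emph{strong} converse asserts that it tends to $0$. For classical MACs this is a theorem of Dueck~\cite{Due} and Ahlswede~\cite{Ahl}. For quantum inputs, one can merge the senders and apply a single-sender theorem, but this replaces~\eqref{eq:caps} with maxima over all states on $A$. Those can be strictly larger, and so can the maxima over separable states (Example~\ref{ex:swap}).

Our main results give strong converses at the values~\eqref{eq:caps} themselves. The codes are defined in Subsections~\ref{subs:EA-dfn} and~\ref{subs:key-dfn}. The `size' of a code is the product of the sizes of the $k$ senders' messages, so its logarithm is $n$ times the total rate.

\paragraph{Theorem A.}
\emph{There is a constant $c>0$, depending only on the dimensions of $A_1,\dots,A_k$ and $B$, with the following property. Let $0<\delta\le 1$. If an entanglement-assisted code for $n$ uses of $\N$ has size $M$ and average success probability $p$, and if $\log M \ge n(C_\Sigma+\delta)$, then}
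\begin{equation}\label{eq:main}
p \le 2\exp\Big(-\frac{c\,\delta^2 n}{\log^2(2/\delta)}\Big).
\end{equation}

\paragraph{Theorem B.}
\emph{Suppose that $\N$ is degradable, and let $0<\delta\le 1$. If a code that generates either entanglement or secret keys from $n$ uses of $\N$ has size $M$ and fidelity $p$, and if $\log M \ge n(Q_\Sigma+\delta)$, then~\eqref{eq:main} holds, again with $c>0$ depending only on the dimensions.}

\bigskip

For any fixed $p>0$, these theorems give
\[\log M \le nC_\Sigma + O_p(\sqrt{n}\log n) \qquad \hbox{and} \qquad \log M \le nQ_\Sigma + O_p(\sqrt{n}\log n),\]
respectively. This error term has the same order as Ahlswede's for classical MACs.

Both theorems are about the total rate. The other faces of these capacity regions are known in general only through regularized formulae, and I do not prove a strong converse for them: see Section~\ref{sec:further}.

The main obstacle is already present for classical channels. It is natural to condition on correct decoding and then apply a weak converse, but this conditioning makes the senders dependent. `Wringing' is a further conditioning, on a few input letters, which makes them almost independent again at every single use of the channel. With quantum inputs there is a second obstacle. Correct decoding is not an event that depends on the inputs, and the conditioned vector need not be the output of any input at all.

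Part I removes both obstacles with one construction (Theorem~\ref{thm:wring}). We apply a little depolarizing noise to the conditioned vector, obtaining a positive operator $\Theta$. For a small $s>0$, we then choose the output $\psi$ of independent senders which maximizes $\langle\psi,\Theta^s\psi\rangle$. The vector $\Theta^{s/2}\psi$, once normalized, has small relative entropy with respect to $\Theta$. On the other hand, no conditioning at a single use of the channel can improve on $\psi$, and this forces the single-use marginals of the new vector to be close to those of $\psi$. Part II applies the usual single-letter entropy inequalities to that vector.

\subsection*{Relation to previous work}

Wringing was introduced by Dueck~\cite{Due} and refined by Ahlswede~\cite{Ahl}. Fong and Tan adapted it to Gaussian MACs~\cite{FT}, and Kosut used a sharper form of it to reduce the classical error term to $O(\sqrt n)$~\cite{Kos}. The closest predecessor of the present paper is Ahlswede and Cai's strong converse for MACs with classical inputs and a quantum output~\cite{AC}, where wringing is applied to the classical codewords. For quantum inputs, Xie, Wang and Duan gave strong converse bounds on the total classical rate by semidefinite programming~\cite{XWD}. Their bounds are different quantities from~\eqref{eq:caps}. I know of no earlier strong converse at $C_\Sigma$ or $Q_\Sigma$, except when the inputs are classical or when merging the senders does not change the maximum.

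When $k=1$, exponential strong converses are already known in both settings. For entanglement-assisted communication, see the quantum reverse Shannon theorem~\cite{BDHSW} and the direct proof of Gupta and Wilde~\cite{GW}. For degradable channels, Kondra, Brinster, Kampermann, Bru\ss{} and Wyderka recently settled quantum communication~\cite{Kon}, and Wilde settled private communication~\cite{Wil}. Arbitrary single-sender channels are now covered by work of Beigi and Tomamichel~\cite{BT}, Cheng and Tomamichel~\cite{CT}, and Cheng, Hirche and Tomamichel~\cite{CHT}. These theorems place no product constraint on the input, so for a MAC they give the values for merged senders.

Several ingredients of our proof have precedents. Smoothing a decoding test by a depolarizing semigroup is the method of Liu, van Handel and Verd\'u~\cite{LvHV}, carried over to quantum outputs by Beigi, Datta and Rouz\'e~\cite{BDR}. Running a weak converse after a change of measure is developed systematically by Tyagi and Watanabe~\cite{TW}. Tilted quantum states appear in~\cite{CT}. In~\cite{BT} the given input is replaced by an extremal one, and a vector is then brought back towards the range of $V^{\otimes n}$, in that case by a polynomial approximation. The new point here is that extremality among \emph{independent} inputs, measured by a small power of the smoothed operator, gives approximate independence at each use of the channel.

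\bigskip

\noindent{\bf\large Part I: Wringing for quantum inputs}

\section{Background from quantum information theory}

\subsection{Basic conventions}

Hilbert spaces are finite-dimensional and logarithms are natural. An operator acts as the identity on any tensor factor for which it has not been defined. If $\phi \in X\otimes Y$, then $\phi_X$ is the partial trace of $\pr{\phi}$ over $Y$, and we use the same notation for marginals of operators. A unit vector is identified with its pure state. The fidelity of two positive operators is $\mathrm{F}(\alpha,\beta) := \|\alpha^{1/2}\beta^{1/2}\|_1^2$. Powers and logarithms of a positive operator are taken on its support.

We may choose the dilation so that $\dim E = \dim A\cdot\dim B$. Let
\[Z := B\otimes E, \qquad d := \dim Z, \qquad \Pi := VV^*,\]
and ignore the trivial case $d=1$. We write $Z^n = Z^{(1)}\otimes\cdots\otimes Z^{(n)}$, and similarly for other systems, and we call $Z^{(i)}$ the $i^{\rm th}$ \textbf{site}. The constants implied by $O(\cdot)$ depend only on the dimensions of $A_1,\dots,A_k$ and $B$. In particular, they never depend on $n$ or on any reference system.

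\subsection{Entropy inequalities}

For a state $\alpha$ and a positive operator $\omega$, not necessarily normalized, the relative entropy is $\rmD(\alpha\,\|\,\omega) := \Tr\alpha(\log\alpha-\log\omega)$. It is $+\infty$ unless the support of $\omega$ contains that of $\alpha$. We use freely the data processing inequality, the concavity of conditional entropy and Uhlmann's theorem (see~\cite{Wat}), and the operator monotonicity of $\log t$ and of $t^s$ for $0< s\le 1$. Strong subadditivity gives
\begin{equation}\label{eq:subadd}
\rmH(X^n\,|\,Y^n) \le \sum_{i=1}^n\rmH(X^{(i)}\,|\,Y^{(i)}).
\end{equation}

Let $\alpha$ and $\beta$ be states on $X\otimes Y$ with $t := \|\alpha-\beta\|_1\le 1$. The Alicki--Fannes inequality~\cite{AF} asserts that their values of $\rmH(X\,|\,Y)$ differ by at most $4t\log\dim X + 2h(t)$, where $h$ is the binary entropy. For any two states those values differ by at most $2\log\dim X$. Therefore, if $\dim X\le d$ and $0<\g\le 1$, then
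\begin{equation}\label{eq:cont}
\|\alpha-\beta\|_1 = O(\g) \quad \Longrightarrow \quad \big|\rmH(X\,|\,Y)_\alpha - \rmH(X\,|\,Y)_\beta\big| = O\big(\g\log(2/\g)\big).
\end{equation}
This is uniform in $Y$, which may be trivial.

The next lemma turns two kinds of operator inequality into bounds on relative entropy.

\begin{lem}\label{lem:transfer}
Let $\chi \in X\otimes Y$ be a unit vector, let $\Theta\ge 0$ act on $X\otimes Y$, and suppose that $\rmD(\chi\,\|\,\Theta)\le\Delta<\infty$. Let $\omega,T\ge 0$ act on $X$.
\begin{enumerate}
\item[(a)] If $\Theta_X\le\omega$, then $\rmD(\chi_X\,\|\,\omega)\le\Delta$.
\item[(b)] If $\Theta\le T\otimes I_Y$, then $\rmD(\chi_X\,\|\,\omega)\ge -\log\Tr(T\omega)-\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $\rmD(\chi_X\,\|\,\omega)\le \rmD(\chi_X\,\|\,\Theta_X) \le \rmD(\chi\,\|\,\Theta)$.

For part (b), let $\eps>0$. Since $\chi$ is pure and the logarithm is operator monotone,
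\[-\Delta \le \langle\chi,(\log\Theta)\chi\rangle \le \langle\chi,\log(\Theta+\eps I)\chi\rangle \le \Tr\chi_X\log(T+\eps I).\]
Let $(a_x)$ and $(b_x)$ be the diagonals of $\chi_X$ and $\omega$ in an eigenbasis of $T$, and let $(t_x)$ be the eigenvalues. We may assume that $\rmD(\chi_X\,\|\,\omega)<\infty$. By Jensen's inequality and data processing, the last trace above is
\begin{align*}
\sum_x a_x\log(t_x+\eps) &\le \sum_x a_x\log\frac{a_x}{b_x} + \log\sum_x b_x(t_x+\eps)\\
&\le \rmD(\chi_X\,\|\,\omega) + \log\Tr\big((T+\eps I)\omega\big).
\end{align*}
Now let $\eps\downarrow 0$.
\end{proof}

\section{Depolarized operators}

Let $R$ be any reference system, and let $0<q\le 1/2$. For an operator $\Xi$ on $R\otimes Z^n$, let $\mathcal{E}_i(\Xi)$ be the result of tracing out the $i^{\rm th}$ site and replacing it with $I/d$. The \textbf{depolarizing channel} is
\[\Dq := \prod_{i=1}^n\big((1-q)\,\mathrm{id} + q\,\mathcal{E}_i\big).\]
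It is unital, and self-adjoint for the trace inner product. By keeping only one term of the product, we have
\begin{equation}\label{eq:lower}
\Dq(\Xi)\ge(1-q)^n\,\Xi\ge\rme^{-2qn}\,\Xi \qquad \hbox{whenever } \Xi\ge 0.
\end{equation}
We also write $\Dq$ for the analogous channels with $B$ or $E$ in place of $Z$. These are compatible in the sense that
\begin{equation}\label{eq:compat}
\Dq(T\otimes I_{E^n}) = \Dq(T)\otimes I_{E^n}, \quad \Dq(\Xi)_{RE^n} = \Dq(\Xi_{RE^n}), \quad \Dq(\Xi)_R = \Xi_R.
\end{equation}

The property we need most is that a small power of a depolarized operator almost commutes with the projections at a single site. The error is measured relative to that power itself. This matters because we apply it to vectors whose images may be exponentially small.

\begin{lem}\label{lem:commute}
Let $\Theta = \Dq(\Xi)$ for some $\Xi\ge 0$, let $\lambda := \log(d^2/q)$, and let $0<s\le 1/\lambda$. If $P$ is an orthogonal projection acting on one site, then
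\[\big\|\Theta^{s/2}P\psi - P\Theta^{s/2}\psi\big\| \le \lambda s\,\|\Theta^{s/2}\psi\| \qquad \hbox{for all } \psi\in R\otimes Z^n.\]
\end{lem}

\begin{proof}
Suppose that $P$ acts on site $i$, and let $U := 2P-I$. This is a self-adjoint unitary.

\vspace{7pt}

\emph{Step 1.}\quad We can write $\Theta = (1-q)\Xi' + q\,\mathcal{E}_i(\Xi')$ with $\Xi'\ge 0$. The map $\mathcal{E}_i$ is the average of the conjugations by the $d^2$ Weyl operators at site $i$, one of which is the identity. So $\Xi'\le d^2\mathcal{E}_i(\Xi')$, and hence
\[q\,\mathcal{E}_i(\Xi') \le \Theta \le d^2\,\mathcal{E}_i(\Xi').\]
Since $U$ commutes with $\mathcal{E}_i(\Xi')$, it follows that
\begin{equation}\label{eq:compare}
U\Theta U \le \rme^\lambda\,\Theta.
\end{equation}
In particular, $U$ and $P$ preserve both the support and the kernel of $\Theta$. Neither side of the desired inequality depends on the component of $\psi$ in that kernel, so we may restrict to the support and assume that $\Theta$ is invertible.

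\vspace{7pt}

\emph{Step 2.}\quad For $0\le a\le 1/2$, operator monotonicity turns~\eqref{eq:compare} into $U\Theta^{2a}U\le\rme^{2a\lambda}\Theta^{2a}$. This says that $\|\Theta^aU\Theta^{-a}\|\le\rme^{a\lambda}$, and the adjoint $\Theta^{-a}U\Theta^a$ has the same norm. Imaginary powers of $\Theta$ are unitary, so
\[\|\Theta^zU\Theta^{-z}\|\le\rme^{\lambda|\mathrm{Re}\,z|} \qquad \hbox{whenever } |\mathrm{Re}\,z|\le 1/2.\]
This strip contains the disk $|z|\le 1/\lambda$, because $\lambda\ge\log 8>2$. On that disk, the analytic function
\[g(z) := \Theta^zP\Theta^{-z}-P = \tfrac12\big(\Theta^zU\Theta^{-z}-U\big)\]
has norm at most $(\rme+1)/2<2$, and $g(0)=0$. The Schwarz lemma gives $\|g(s/2)\|\le\lambda s$. Now apply $g(s/2)$ to the vector $\Theta^{s/2}\psi$.
\end{proof}

\section{The wringing theorem}

\begin{dfn}\label{dfn:indep}
A unit vector $\psi\in R\otimes Z^n$ is an \textbf{independent output} if $\psi = V^{\otimes n}\psi'$ for some $\psi'\in R\otimes A^n$ whose marginal on $A^n = A_1^n\otimes\cdots\otimes A_k^n$ is a tensor product of $k$ states, one on each $A_j^n$.
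\end{dfn}

At each site, an independent output has marginal $V\rho V^*$ for some product state $\rho = \rho_1\otimes\cdots\otimes\rho_k$. A large overlap with an independent output does not imply any such property.

\begin{ex}
Let $k=2$, let $A_1$ and $A_2$ be qubits, and let $\N$ be noiseless. Consider
\[\psi = \tfrac12\big(|0^n\rangle+|1^n\rangle\big)\otimes\big(|0^n\rangle+|1^n\rangle\big) \quad \hbox{and} \quad \phi = \tfrac{1}{\sqrt2}\big(|0^n\rangle|0^n\rangle+|1^n\rangle|1^n\rangle\big).\]
Then $|\langle\psi,\phi\rangle|^2=1/2$, but under $\phi$ the two senders are perfectly correlated at every site. Conditioning on the value of one qubit removes this correlation everywhere. \fin
\end{ex}

The next theorem shows that a repair of this kind is always possible, if we measure its cost against a slightly noisy copy of $\phi$.

\begin{thm}[Quantum wringing]\label{thm:wring}
Let $\phi\in R\otimes Z^n$ have norm at most $1$, and suppose that $|\langle\psi_0,\phi\rangle|^2\ge\rme^{-L}$ for some independent output $\psi_0$. Let $0<q\le 1/2$ and $0<\g\le 1$, and let $\Theta := \Dq(\pr{\phi})$. Then there is a unit vector $\chi\in R\otimes Z^n$ such that
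\begin{enumerate}
\item[(a)] $\rmD(\chi\,\|\,\Theta)\le \g^{-1}L\log(d^2/q) + 2qn$,
\item[(b)] $\|(I-\Pi^{(i)})\chi\|\le\g$ for every $i$, where $\Pi^{(i)}$ is $\Pi$ acting at site $i$, and
\item[(c)] for every $i$ there is a product state $\rho^{(i)}$ on $A_1\otimes\cdots\otimes A_k$ such that
\[\big\|\chi_{Z^{(i)}}-V\rho^{(i)}V^*\big\|_1 = O(\g).\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $\lambda := \log(d^2/q)$ and $s := \g/\lambda$, so $0<s<1$. The independent outputs in $R\otimes Z^n$ form a compact set. Choose $\psi$ among them to maximize
\[w := \langle\psi,\Theta^s\psi\rangle.\]
By~\eqref{eq:lower} and operator monotonicity,
\[\Theta^s \ge \rme^{-2qns}\|\phi\|^{2s-2}\pr{\phi} \ge \rme^{-2qns}\pr{\phi}.\]
Testing this against $\psi_0$ gives $w\ge\rme^{-L-2qns}$. Define
\[\chi := w^{-1/2}\,\Theta^{s/2}\psi.\]

\emph{Part (a).}\quad The unit vector $\chi$ lies in the support of $\Theta$, and $\langle\chi,\Theta^{-s}\chi\rangle\le 1/w$. Jensen's inequality for the spectral measure of $\Theta$ gives
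\[\rmD(\chi\,\|\,\Theta) = -\langle\chi,(\log\Theta)\chi\rangle \le \frac1s\log\langle\chi,\Theta^{-s}\chi\rangle \le \frac Ls+2qn.\]

\emph{Part (b).}\quad By Lemma~\ref{lem:commute}, any orthogonal projection $P$ at one site satisfies
\begin{equation}\label{eq:key}
\|P\chi\| \le w^{-1/2}\|\Theta^{s/2}P\psi\| + \g.
\end{equation}
If $P = I-\Pi^{(i)}$, then $P\psi=0$, and this is part (b).

\vspace{7pt}

\emph{Part (c).}\quad Fix $i$, and let
\[\rho := V^*\psi_{Z^{(i)}}V \qquad \hbox{and} \qquad \tau := V^*\chi_{Z^{(i)}}V.\]
Then $\rho$ is a product state, and $\Tr\tau\ge 1-\g^2$ by part (b).

Let $P' = P_1\otimes\cdots\otimes P_k$, where $P_j$ is a rank-one orthogonal projection on $A_j$, and let $P$ be $VP'V^*$ acting at site $i$. In the notation of Definition~\ref{dfn:indep}, applying $P$ to $\psi$ amounts to applying each $P_j$ to one factor of $A_j^n$ in $\psi'$. This preserves the product structure of the marginal on $A^n$. So $P\psi$ is a scalar multiple of another independent output, and the maximality of $w$ gives
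\[\|\Theta^{s/2}P\psi\|\le w^{1/2}\|P\psi\|.\]
Therefore~\eqref{eq:key} becomes $\|P\chi\|\le\|P\psi\|+\g$. After squaring, this gives
\[\Tr\big(P'(\tau-\rho)\big)\le 3\g.\]

The identity on $A$ is a sum of $\dim A$ rank-one product projections, one of which is $P'$. Applying the last inequality to all the others, we obtain the lower bound
\[\Tr\big(P'(\tau-\rho)\big)\ge -\g^2-3(\dim A-1)\g.\]
The rank-one product projections span the Hermitian operators on $A$. So $\sup_{P'}|\Tr(P'\,\cdot\,)|$ is a norm on those operators, and it is equivalent to the trace norm with constants depending only on the dimensions. Hence $\|\tau-\rho\|_1 = O(\g)$. Finally, part (b) gives
\begin{equation}\label{eq:gentle}
\big\|\,\pr{\chi}-\Pi^{(i)}\pr{\chi}\Pi^{(i)}\big\|_1\le 2\g,
\end{equation}
and so $\|\chi_{Z^{(i)}}-V\tau V^*\|_1\le 2\g$. This proves part (c) with $\rho^{(i)} := \rho$.
\end{proof}

\bigskip

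\noindent{\bf\large Part II: Strong converses}

\section{Entanglement-assisted communication}

\subsection{Definitions}\label{subs:EA-dfn}

An \textbf{entanglement-assisted code} for $n$ uses of $\N$ consists of the following data. Sender $j$ has a message $m_j\in\{1,\dots,M_j\}$, and shares with the receiver a state on $S_j'\otimes S_j$, of any dimension. These $k$ states are in tensor product. She applies a channel from $S_j'$ to $A_j^n$ which depends on $m_j$. The receiver measures $S\otimes B^n$, where $S := S_1\otimes\cdots\otimes S_k$, using a POVM $(\Lambda_m)$ indexed by the tuples $m = (m_1,\dots,m_k)$.

The \textbf{size} of the code is $M := M_1\cdots M_k$. Its \textbf{average success probability} $p$ is the probability that the outcome is $m$ when $m$ is chosen uniformly. Randomness shared among all the parties could also be allowed in Theorem A, since one can fix its best value.

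\subsection{From a code to a vector}

The obvious way to condition on correct decoding is to apply the decoding test to the purified output. However, that test acts on $S$, so it can disturb the independence between $S$ and the messages. The next lemma corrects for this. The correction is a variant of a smoothing construction of Datta and Renner~\cite{DR}.

\begin{lem}\label{lem:EA-vector}
Given a code of size $M$ with $p>0$, there are a system $R$, an independent output $\psi$ and a vector $\phi$ in $R\otimes Z^n$, an invertible operator $\nu\ge 0$ on $R$, and an operator $T'\ge 0$ on $R\otimes B^n$ such that
\begin{enumerate}
\item[(a)] $\|\phi\|\le 1$ and $|\langle\psi,\phi\rangle|\ge p/2$,
\item[(b)] $\phi_R\le 2\nu$, and
\item[(c)] $\pr{\phi}\le T'\otimes I_{E^n}$, and $\Tr\big(T'(\nu\otimes\sigma)\big) = 1/M$ for every state $\sigma$ on $B^n$.
\end{enumerate}
\end{lem}

\begin{proof}
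Record the messages in a classical register $K$, purify the encoded state of $K\otimes S\otimes A^n$ using a system $F$, and apply $V^{\otimes n}$. This gives an independent output $\psi$ with $R = K\otimes S\otimes F$. Let
\[\mu := \psi_R \qquad \hbox{and} \qquad T := \sum_m\pr{m}\otimes\Lambda_m.\]
The encoders do not affect $S$, so $\psi_{KS} = (I/M)\otimes\psi_S$. Therefore
\begin{equation}\label{eq:test}
0\le T\le I, \qquad \langle\psi,T\psi\rangle = p, \qquad \Tr\big(T(\mu\otimes\sigma)\big) = 1/M
\end{equation}
for every state $\sigma$ on $B^n$. Replace $R$ by the support of $\mu$, and $T$ by its compression to the new $R\otimes B^n$. This preserves~\eqref{eq:test} and makes $\mu$ invertible. Note that $\|T\psi\|^2\le p$.

Now define
\[Y := \mu^{1/2}(T\psi)_R\,\mu^{1/2}, \quad \nu := \big(\mu^2+\tfrac12Y\big)^{1/2}, \quad G := \nu^{-1/2}\mu^{1/2},\]
and let $\phi := GT\psi$ and $T' := GTG^*$.

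\vspace{7pt}

\emph{Parts (b) and (c).}\quad Since $Y\le 2\nu^2$, we have $\phi_R = \nu^{-1/2}Y\nu^{-1/2}\le 2\nu$. Also,
\[\pr{\phi}\le GT^2G^*\le T'.\]
Since $G^*\nu G = \mu$, the trace in part (c) is the same as the trace in~\eqref{eq:test}.

\vspace{7pt}

\emph{Part (a).}\quad Operator monotonicity gives $\nu\ge\mu$, and then $\nu^{1/2}\ge\mu^{1/2}$. The first of these implies that $GG^*\le I$, so $\|\phi\|\le 1$. By expanding the inequality $\|\mu^{1/2}-\nu\mu^{-1/2}\|_2^2\ge 0$ for the Hilbert--Schmidt norm, we obtain
\[\Tr\nu \le \tfrac12\big(\Tr\mu+\Tr(\mu^{-1}\nu^2)\big) = 1+\tfrac14\|T\psi\|^2\le 1+p/4.\]
Since $(I-G^*)\nu^{1/2} = \nu^{1/2}-\mu^{1/2}$, it follows that
\begin{align*}
\|(I-G^*)\psi\|^2 &= \Tr\big((I-G^*)\mu(I-G)\big)\\
&\le \Tr\big((I-G^*)\nu(I-G)\big)\\
&= \Tr\nu+1-2\Tr(\nu^{1/2}\mu^{1/2}) \ \le\ \Tr\nu-1\ \le\ p/4.
\end{align*}
Therefore
\[|\langle\psi,\phi\rangle| = \big|p-\langle(I-G^*)\psi,T\psi\rangle\big|\ge p-\tfrac12\sqrt p\cdot\sqrt p = p/2. \qedhere\]
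\end{proof}

\subsection{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
We may assume that $p>0$. Take the objects given by Lemma~\ref{lem:EA-vector}, and apply Theorem~\ref{thm:wring} with $L := 2\log(2/p)$ and with $q$ and $\g$ to be chosen later. This gives $\Theta$ and $\chi$. Let
\[\Delta := \g^{-1}L\log(d^2/q)+2qn.\]

\emph{Step 1.}\quad We first show that $\chi$ has large mutual information between $R$ and $B^n$. By~\eqref{eq:compat} and Lemma~\ref{lem:EA-vector},
\[\Theta_R\le 2\nu \qquad \hbox{and} \qquad \Theta\le\Dq(T')\otimes I_{E^n},\]
and also
\[\Tr\big(\Dq(T')(\nu\otimes\chi_{B^n})\big) = \Tr\big(T'(\nu\otimes\Dq(\chi_{B^n}))\big) = 1/M.\]
So the two parts of Lemma~\ref{lem:transfer} give
\[\rmD(\chi_R\,\|\,\nu)\le\Delta+\log 2 \qquad \hbox{and} \qquad \rmD(\chi_{RB^n}\,\|\,\nu\otimes\chi_{B^n})\ge\log M-\Delta.\]
The second of these relative entropies minus the first is $\rmI(R\,;\,B^n)_\chi$. Hence
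\[\rmI(R\,;\,B^n)_\chi\ge\log M-2\Delta-\log 2.\]

\emph{Step 2.}\quad On the other hand, since $\chi$ is a pure state of $R\otimes B^n\otimes E^n$, we have
\begin{align*}
\rmI(R\,;\,B^n)_\chi &= \rmH(B^n)_\chi+\rmH(B^n\,|\,E^n)_\chi\\
&\le \sum_{i=1}^n\big[\rmH(B^{(i)})_\chi+\rmH(B^{(i)}\,|\,E^{(i)})_\chi\big] && \hbox{(by~\eqref{eq:subadd})}\\
&\le \sum_{i=1}^n\rmI(\rho^{(i)})+O\big(n\g\log(2/\g)\big) && \hbox{(by Theorem~\ref{thm:wring}(c) and~\eqref{eq:cont})}.
\end{align*}
Each $\rho^{(i)}$ is a product state, so $\rmI(\rho^{(i)})\le C_\Sigma$. Together with Step 1, this gives a constant $a\ge 1$, depending only on the dimensions, such that
\begin{equation}\label{eq:tradeoff}
\log M\le nC_\Sigma + a\Big(n\g\log\frac2\g + qn + \frac1\g\log\frac{d^2}{q}\,\log\frac2p\Big)
\end{equation}
for all $0<q\le 1/2$ and $0<\g\le 1$.

\vspace{7pt}

\emph{Step 3.}\quad Let $\ell := \log(2/\delta)$, so $\ell\ge\log 2$. Choose
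\[q := \frac{\delta}{4a} \qquad \hbox{and} \qquad \g := \frac{b\delta}{\ell},\]
where $0<b\le 1/2$. Then $\log(2/\g) = \ell+\log\ell+\log(1/b)$, and so
\[\g\log(2/\g)\le 2b\big(1+\log(1/b)\big)\delta.\]
Fix $b$ in terms of $a$ so that this is at most $\delta/(4a)$. We also have $\log(d^2/q) = O(\ell)$. Since $\log M\ge n(C_\Sigma+\delta)$, inequality~\eqref{eq:tradeoff} now gives
\[\frac{\delta n}{2}\le O\Big(\frac{\ell^2}{\delta}\Big)\cdot\log\frac2p,\]
which is~\eqref{eq:main}.
\end{proof}

\section{Degradable channels}

\subsection{Definitions and first properties}\label{subs:key-dfn}

The channel $\N$ is \textbf{degradable} if its complementary channel $\rho\mapsto(V\rho V^*)_E$ equals $\N$ followed by some further channel. If that further channel is dilated by an isometry $B\to E'\otimes E''$, where $E'$ is the copy of $E$, then $\Ic(\rho) = \rmH(E''\,|\,E')$. The same holds for $\N^{\otimes n}$. So coherent information is concave, and it vanishes on pure inputs. Using also~\eqref{eq:subadd}, we recover two facts from~\cite{DS,YHD}: any state $\zeta$ on $A^n$ satisfies
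\begin{equation}\label{eq:degr}
0\le\Ic(\zeta)\le\sum_{i=1}^n\Ic(\zeta_{A^{(i)}}),
\end{equation}
where the middle term refers to $\N^{\otimes n}$.

In a \textbf{key generation code}, sender $j$ prepares a state on $K_j\otimes A_j^n$, where $K_j$ is a classical register with $M_j$ values. These $k$ states are in tensor product. The receiver measures $B^n$ with a POVM $(\Lambda_m)$, and records in $\widehat K$ his estimate of $K := K_1\otimes\cdots\otimes K_k$. Let $\theta$ be the resulting state of $K\otimes\widehat K\otimes E^n$. The \textbf{size} of the code is $M := M_1\cdots M_k$, and its \textbf{fidelity} is
\[p := \max_\omega\mathrm{F}(\theta,\kappa\otimes\omega), \qquad \hbox{where}\ \kappa := \frac1M\sum_m\pr{m,m}\]
and $\omega$ ranges over states on $E^n$. For $k=1$ this is the criterion used in~\cite{BT,Wil}.

In an \textbf{entanglement generation code}, each $K_j$ is instead a quantum system of dimension $M_j$, and the receiver applies a channel from $B^n$ to a copy $\widehat K$ of $K$. The size is again $M_1\cdots M_k$, and the fidelity is taken with the maximally entangled state $\Phi$ on $K\otimes\widehat K$. This includes codes that transmit given entanglement.

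If such a code has fidelity $p$, then Uhlmann's theorem gives a state $\omega$ such that the final state of $K\otimes\widehat K\otimes E^n$ has fidelity $p$ with $\Phi\otimes\omega$. Measuring each $K_j$ and $\widehat K$ in the standard basis now produces a key generation code of the same size and fidelity at least $p$. So it suffices to prove Theorem B for keys.

Before doing so, let us check that the value $Q_\Sigma$ is attained.

\begin{prop}\label{prop:achieve}
If $k=2$, then entanglement can be generated with fidelity tending to $1$ at any total rate less than $Q_\Sigma$.
\end{prop}

\begin{proof}
Assume that $Q_\Sigma>0$. Let $\rho_1\otimes\rho_2$ attain it, purify $\rho_j$ using $R_j$, and apply $\N$. Set
\[u_1 := -\rmH(R_1\,|\,R_2B) \qquad \hbox{and} \qquad u_2 := -\rmH(R_2\,|\,R_1B).\]
Since $Q_\Sigma = -\rmH(R_1R_2\,|\,B)$, we have $Q_\Sigma-u_1 = -\rmH(R_2\,|\,B)\le u_2$. By~\cite[Theorem 2]{YHD}, all non-negative rates with $r_1<u_1$, $r_2<u_2$ and $r_1+r_2<Q_\Sigma$ are achievable. This suffices if $u_1$ and $u_2$ are both positive.

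If $u_1\le 0$, then $-\rmH(R_2\,|\,B)\ge Q_\Sigma$. In this case, let the first sender input $\rho_1$ at every use. The second sender can then achieve any rate less than the coherent information $-\rmH(R_2\,|\,B)$, by the single-sender coding theorem~\cite{Dev}. The case $u_2\le 0$ is symmetric.
\end{proof}

The coding theorem in~\cite{YHD} is stated for two senders, and its authors remark that they see no obstacle to more. Theorem B does not depend on it, and holds for every $k$.

\subsection{Proof of Theorem B}

\begin{proof}[Proof of Theorem B]
Consider a key generation code with fidelity $p>0$, attained at the state $\omega$.

\vspace{7pt}

\emph{Step 1.}\quad Purify the state of $K\otimes A^n$ using a system $F$, and apply $V^{\otimes n}$. This gives an independent output $\psi$ with $R = K\otimes F$. Dilate the measurement to the isometry
\[W := \sum_m|m\rangle\otimes|m\rangle\otimes\Lambda_m^{1/2}:\ B^n\to\widehat K\otimes\widehat K'\otimes B^n,\]
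so $W\psi$ purifies $\theta$. If $F$ is large enough, then Uhlmann's theorem gives a purification $\xi$ of $\kappa\otimes\omega$ such that $|\langle W\psi,\xi\rangle|^2=p$. Let $\phi := W^*\xi$. Then $\|\phi\|\le 1$ and $|\langle\psi,\phi\rangle|^2=p$.

The projection $WW^*$ does not act on $K$ or $E^n$, so
\[\phi_{KE^n}\le\xi_{KE^n} = (I/M)\otimes\omega.\]
Also, $\xi$ lies in the range of the projection $J := \sum_m\pr{m,m}$ on $K\otimes\widehat K$, so
\[\pr{\phi}\le W^*JW = \sum_m\pr{m}\otimes\Lambda_m.\]
Apply Theorem~\ref{thm:wring} with $L := \log(1/p)$, and let $\Delta$ be the bound in its part (a). By~\eqref{eq:compat}, the last two inequalities imply that
\begin{equation}\label{eq:two-bounds}
\Theta_{KE^n}\le(I/M)\otimes\Dq(\omega) \qquad \hbox{and} \qquad \Theta\le T := \sum_m\pr{m}\otimes\Dq(\Lambda_m).
\end{equation}

\emph{Step 2.}\quad Replace $\chi$ and $\Theta$ by their images under the isometry $|m\rangle\mapsto|m\rangle\otimes|m\rangle$ on $K$, and absorb the second copy into $F$. This does not affect conclusions (a)--(c) of Theorem~\ref{thm:wring}. It also preserves~\eqref{eq:two-bounds}, because both upper bounds are positive and block-diagonal in $K$. The register $K$ is now classical in the state $\chi_{KZ^n}$.

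By the first bound in~\eqref{eq:two-bounds} and Lemma~\ref{lem:transfer}(a),
\[\log M-\rmH(K\,|\,E^n)_\chi\le\rmD\big(\chi_{KE^n}\,\big\|\,(I/M)\otimes\Dq(\omega)\big)\le\Delta.\]
The operators $\Dq(\Lambda_m)$ form a POVM, so $\Tr\big(T(I\otimes\chi_{B^n})\big)=1$. Therefore the second bound and Lemma~\ref{lem:transfer}(b) give
\[-\rmH(K\,|\,B^n)_\chi = \rmD(\chi_{KB^n}\,\|\,I\otimes\chi_{B^n})\ge-\Delta.\]
Thus
\begin{equation}\label{eq:private}
\rmH(K\,|\,E^n)_\chi-\rmH(K\,|\,B^n)_\chi\ge\log M-2\Delta.
\end{equation}

\emph{Step 3.}\quad In order to use degradability, we need a state that is exactly an output of $V^{\otimes n}$. Fix a state $\beta$ supported on the range of $V$, and define a channel on $Z$ by
\[\mathcal{P}(\alpha) := \Pi\alpha\Pi+\Tr\big((I-\Pi)\alpha\big)\,\beta.\]
Let $\mathcal{P}_i$ be this channel at site $i$. Let $\alpha_0 := \chi_{KZ^n}$, and $\alpha_i := \mathcal{P}_i(\alpha_{i-1})$ for $1\le i\le n$. These channels commute and contract the trace norm, so Theorem~\ref{thm:wring}(b) and its consequence~\eqref{eq:gentle} give
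\[\|\alpha_i-\alpha_{i-1}\|_1\le\|\mathcal{P}_i(\alpha_0)-\alpha_0\|_1\le 2\g+\g^2.\]

The states $\alpha_i$ and $\alpha_{i-1}$ agree once site $i$ is traced out. So the difference between their entropies on any one of $KE^n$, $E^n$, $KB^n$ and $B^n$ is a difference of conditional entropies of the single system $E^{(i)}$ or $B^{(i)}$. By~\eqref{eq:cont}, it is $O(\g\log(2/\g))$. Summing over $i$, we deduce from~\eqref{eq:private} that
\begin{equation}\label{eq:private2}
\rmH(K\,|\,E^n)_{\alpha_n}-\rmH(K\,|\,B^n)_{\alpha_n}\ge\log M-2\Delta-O\big(n\g\log(2/\g)\big).
\end{equation}

\emph{Step 4.}\quad The state $\alpha_n$ is the image under $V^{\otimes n}$ of a state $\sum_m t_m\pr{m}\otimes\zeta_m$ on $K\otimes A^n$, where $(t_m)$ is a probability vector. Let $\zeta := \sum_mt_m\zeta_m$. By~\eqref{eq:degr}, the left-hand side of~\eqref{eq:private2} is
\[\Ic(\zeta)-\sum_mt_m\Ic(\zeta_m)\le\sum_{i=1}^n\Ic(\zeta_{A^{(i)}}).\]
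We have $V\zeta_{A^{(i)}}V^* = \mathcal{P}(\chi_{Z^{(i)}})$, and $\mathcal{P}$ fixes $V\rho^{(i)}V^*$. So Theorem~\ref{thm:wring}(c) gives $\|\zeta_{A^{(i)}}-\rho^{(i)}\|_1 = O(\g)$, and then~\eqref{eq:cont} gives
\[\Ic(\zeta_{A^{(i)}})\le Q_\Sigma+O\big(\g\log(2/\g)\big).\]
We have now proved~\eqref{eq:tradeoff} with $Q_\Sigma$ in place of $C_\Sigma$. The choice of $q$ and $\g$ in Step 3 of the proof of Theorem A completes the argument.
\end{proof}

\section{Cooperation among the senders}

The independence of the senders is essential to both main theorems.

\begin{ex}\label{ex:swap}
Let $A_1$ and $A_2$ be qubits, and let $P_+$ and $P_-$ be the projections onto the symmetric and antisymmetric subspaces of $A$. Let
\[\N(\rho) := P_+\rho P_++P_-\rho P_-.\]
The environment learns only which projection occurred. The receiver can measure this too, so $\N$ is degradable. If $t := \Tr(P_+\rho)$, then
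\[\rmH(E) = h(t) \qquad \hbox{and} \qquad \rmH(\rho)\le\rmH(B)\le h(t)+t\log 3.\]
Therefore
\[\Ic(\rho)\le t\log 3\le\log 3 \qquad \hbox{and} \qquad \rmI(\rho)\le h(t)+2t\log 3\le\log 10.\]
The value $\log 3$ is attained only at $P_+/3$, and the value $\log 10$ only at $(3P_++P_-)/10$. Both of these states have maximally mixed marginals and differ from $I/4$, so neither is a product. By compactness,
\[Q_\Sigma<\log 3 \qquad \hbox{and} \qquad C_\Sigma<\log 10.\]
So Theorems A and B are strictly stronger than the single-sender theorems for this channel.

Both maximizers are separable: $P_+/3$ is the average of $\pr{v}^{\otimes 2}$ over unit vectors $v$, and the other is a mixture of $P_+/3$ and $I/4$. So even an argument that confined the single-site inputs to separable states could not recover $C_\Sigma$ or $Q_\Sigma$. \fin
\end{ex}

By contrast, a small amount of cooperation has only a small effect. This follows from the exponential form of our bounds, by the same reasoning that links strong converses to `edge removal' in classical networks~\cite{KK}.

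\begin{cor}\label{cor:coop}
Suppose that the senders may exchange a total of $r$ qubits among themselves, on a fixed schedule, while preparing their inputs. Then Theorems A and B remain true with the right-hand side of~\eqref{eq:main} multiplied by $4^r$. In particular, if $r=o(n)$, then $p$ still decays exponentially at any fixed total rate above $C_\Sigma$ or $Q_\Sigma$, respectively.
\end{cor}

\begin{proof}
Apply an independent and uniformly random Pauli operator to each exchanged qubit. This has the same effect as discarding that qubit and preparing a maximally mixed one at its destination. So the result is a code with independent senders. All the Pauli operators are trivial with probability $4^{-r}$, so the final state of the new code is at least $4^{-r}$ times that of the old code. Success probability and fidelity are both monotone and homogeneous of degree one in this state. So the new code has success probability or fidelity at least $4^{-r}p$.
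\end{proof}

\section{Directions for further research}\label{sec:further}

\subsection{The rest of the capacity region}

Theorem~\ref{thm:wring} gives approximate independence one site at a time. This is enough for $C_\Sigma$ and $Q_\Sigma$ because the relevant entropic quantities are subadditive over sites. The bounds on the rate of an individual sender involve the other senders' reference systems, and~\eqref{eq:subadd} does not reduce them to the corresponding single-letter expressions.

\begin{ques}
Does the strong converse hold at every boundary point of the entanglement-assisted capacity region? Does it hold for the unassisted capacity regions of an arbitrary quantum MAC?
\end{ques}

\subsection{The logarithmic factors}

One factor of $\log(2/\delta)$ in~\eqref{eq:main} comes from the constant $\lambda$ in Lemma~\ref{lem:commute}, and the other from the continuity estimate~\eqref{eq:cont}. Kosut's classical theorem~\cite{Kos} suggests that neither is needed.

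\begin{ques}
Do Theorems A and B hold with the bound $2\exp(-c\delta^2n)$?
\end{ques}

\subsection{Infinite dimensions}

The entanglement-assisted coding theorem has also been studied for bosonic MACs under energy constraints~\cite{SHGZZ}. Our proof uses finite dimensions in the depolarizing channel, in the comparison of norms for Theorem~\ref{thm:wring}(c), and in~\eqref{eq:cont}.

\begin{ques}
Under which energy constraints does Theorem A extend to bosonic channels?
\end{ques}

\begin{thebibliography}{99}
\small

\bibitem{Ahl} R.~Ahlswede. An elementary proof of the strong converse theorem for the multiple-access channel. \emph{J. Combin. Inform. System Sci.} 7 (1982), 216--230.

\bibitem{AC} R.~Ahlswede and N.~Cai. A strong converse theorem for quantum multiple access channels. In \emph{General Theory of Information Transfer and Combinatorics}, Lecture Notes in Comput. Sci. 4123, Springer, 2006.

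\bibitem{AF} R.~Alicki and M.~Fannes. Continuity of quantum conditional information. \emph{J. Phys. A} 37 (2004), L55--L57.

\bibitem{BDR} S.~Beigi, N.~Datta and C.~Rouz\'e. Quantum reverse hypercontractivity: its tensorization and application to strong converses. \emph{Comm. Math. Phys.} 376 (2020).

\bibitem{BT} S.~Beigi and M.~Tomamichel. Strong converses for quantum channel capacities from blowing-up lemmata. Preprint, 2026, arXiv:2609.11771.

\bibitem{BDHSW} C.~H. Bennett, I.~Devetak, A.~W. Harrow, P.~W. Shor and A.~Winter. The quantum reverse Shannon theorem and resource tradeoffs for simulating quantum channels. \emph{IEEE Trans. Inform. Theory} 60 (2014).

\bibitem{CHT} H.-C. Cheng, C.~Hirche and M.~Tomamichel. The exact strong converse exponent for private communication over quantum channels. Preprint, 2026, arXiv:2609.38144.

\bibitem{CT} H.-C. Cheng and M.~Tomamichel. Preprint on strong converses for the classical and quantum capacities, 2026; described in~\cite{BT} and~\cite{CHT}.

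\bibitem{DR} N.~Datta and R.~Renner. Smooth entropies and the quantum information spectrum. \emph{IEEE Trans. Inform. Theory} 55 (2009).

\bibitem{Dev} I.~Devetak. The private classical capacity and quantum capacity of a quantum channel. \emph{IEEE Trans. Inform. Theory} 51 (2005).

\bibitem{DS} I.~Devetak and P.~W. Shor. The capacity of a quantum channel for simultaneous transmission of classical and quantum information. \emph{Comm. Math. Phys.} 256 (2005), 287--303.

\bibitem{Due} G.~Dueck. The strong converse of the coding theorem for the multiple-access channel. \emph{J. Combin. Inform. System Sci.} 6 (1981), 187--196.

\bibitem{FT} S.~L. Fong and V.~Y.~F. Tan. A proof of the strong converse theorem for Gaussian multiple access channels. \emph{IEEE Trans. Inform. Theory} 62 (2016); arXiv:1502.03204.

\bibitem{GW} M.~K. Gupta and M.~M. Wilde. Multiplicativity of completely bounded $p$-norms implies a strong converse for entanglement-assisted capacity. \emph{Comm. Math. Phys.} 334 (2015).

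\bibitem{HDW} M.-H. Hsieh, I.~Devetak and A.~Winter. Entanglement-assisted capacity of quantum multiple-access channels. \emph{IEEE Trans. Inform. Theory} 54 (2008); arXiv:quant-ph/0511228.

\bibitem{Kon} Kondra, Brinster, Kampermann, Bru\ss{} and Wyderka. Preprint on exponential strong converses for degradable and antidegradable channels, 2026; described in~\cite[Section 1]{BT}.

\bibitem{Kos} O.~Kosut. A second-order converse bound for the multiple-access channel via wringing dependence. \emph{IEEE Trans. Inform. Theory} 68 (2022); arXiv:2007.15664.

\bibitem{KK} O.~Kosut and J.~Kliewer. Strong converses are just edge removal properties. \emph{IEEE Trans. Inform. Theory} 65 (2019).

\bibitem{LvHV} J.~Liu, R.~van Handel and S.~Verd\'u. Second-order converses via reverse hypercontractivity. \emph{Math. Stat. Learn.} 2 (2019).

\bibitem{SHGZZ} H.~Shi, M.-H. Hsieh, S.~Guha, Z.~Zhang and Q.~Zhuang. Entanglement-assisted capacity regions and protocol designs for quantum multiple-access channels. \emph{npj Quantum Inf.} 7 (2021); arXiv:2101.12173.

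\bibitem{TW} H.~Tyagi and S.~Watanabe. Strong converse using change of measure arguments. \emph{IEEE Trans. Inform. Theory} 66 (2020).

\bibitem{Wat} J.~Watrous. \emph{The Theory of Quantum Information}. Cambridge University Press, 2018.

\bibitem{Wil} M.~M. Wilde. An exponential strong converse for private communication over degradable quantum channels. Preprint, 2026, arXiv:2609.32515.

\bibitem{XWD} W.~Xie, X.~Wang and R.~Duan. Converse bounds for classical communication over quantum networks. Preprint, 2017, arXiv:1712.05637.

\bibitem{YHD} J.~Yard, P.~Hayden and I.~Devetak. Capacity theorems for quantum multiple-access channels: classical-quantum and quantum-quantum capacity regions. \emph{IEEE Trans. Inform. Theory} 54 (2008); arXiv:quant-ph/0501045.

\end{thebibliography}

\end{document}
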